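\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\para}[1]{\paragraph{#1.}}
\newcommand{\NTA}{\ensuremath{\mathrm{NTA}_1}\xspace}
\newcommand{\Timer}{\ensuremath{\mathrm{Timer}}\xspace}
\newcommand{\Monitor}{\ensuremath{\mathrm{Monitor}}\xspace}
\newcommand{\Owner}{\ensuremath{\mathrm{Owner}}\xspace}
\newcommand{\Agent}{\ensuremath{\mathrm{Agent}}\xspace}
\newcommand{\Buchi}{B\"uchi\xspace}
\newcommand{\AG}{\ensuremath{\mathsf{AG}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\CPre}{\mathrm{CPre}}
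\newcommand{\nxt}{\mathrm{next}}

\title{A complete classification of one-clock synthesis problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasota, Lehaut, Parreaux and Pi\'orkowski proved that eight synthesis problems
are undecidable for winning conditions given by nondeterministic one-clock timed
automata. For one of the problems they needed $\varepsilon$-transitions, which
they conjectured to be unnecessary. We confirm the conjecture. We then determine
the exact degree of each of the eight problems under each of reachability,
safety, co-\Buchi and \Buchi acceptance.

All eight are undecidable already for $\varepsilon$-free co-\Buchi automata that
reset their clock at most once per run. Under \Buchi acceptance the degrees are
$\Sigma^0_1$, $\Pi^1_2$, $\Sigma^1_2$, and that of solving effective analytic
games. The last one is $\Pi^1_2$ if and only if $0^\#$ exists, and it is
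$\Sigma^1_3$ if $V=L$. We also determine in which cases finite memory suffices.
One finite-memory theorem of the earlier paper turns out to fail for \Buchi
automata; we prove it for co-\Buchi automata.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} cannot be complemented, and their universality
problem is undecidable. With a single clock, universality becomes decidable over
finite words~\cite{OW04}, though not over infinite words with \Buchi
acceptance~\cite{ADOQW08,LW08}. Nondeterministic one-clock automata (\NTA) are
therefore the natural place to look for the border of decidability in timed
synthesis.

\para{Timed games and synthesis problems}
Clemente, Lasota and Pi\'orkowski~\cite{CLP20} introduced a timed version of
\Buchi--Landweber games~\cite{BL69}. One player, \Timer, chooses letters and
delays, and the other one, \Monitor, answers with letters. An automaton describes
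the plays won by one of them, the \emph{owner}. We ask whether a designated
player, the \emph{agent}, has a winning strategy (\emph{reactive synthesis}) or a
winning finite controller (\emph{Church synthesis}). These three binary choices
give eight problems.

When \Timer is the owner, existence of a controller for \Monitor with a given
number of clocks is decidable~\cite{CLP20}. Without a bound on the controller's
clocks it is undecidable for two-clock conditions~\cite{Pio22}. The closest work
to ours is that of Lasota, Lehaut, Parreaux and Pi\'orkowski~\cite{LLPP26}. They
show that seven of the eight problems are undecidable for \Buchi \NTA. For the
eighth, which is the problem of~\cite{CLP20,Pio22}, they extend \NTA by
$\varepsilon$-transitions that reset the clock whenever it reaches~$1$. They
conjecture that this extension can be avoided, and ask what happens for
subclasses of \NTA.

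\para{Contribution}
We prove the conjecture (Proposition~\ref{prop:TM}), and we classify all eight
problems up to many-one equivalence for four acceptance conditions
(Theorem~\ref{thm:main}). This strengthens the main theorem of~\cite{LLPP26} in
three ways.
\begin{itemize}
\item No $\varepsilon$-transitions are needed.
\item Much weaker automata suffice. Co-\Buchi acceptance, the constants $0$ and
$1$, and one reset per run make all eight problems undecidable. Three of the four
Church problems are undecidable even for reachability or for safety acceptance.
\item Every lower bound has a matching upper bound. Under \Buchi acceptance,
three problems are recursively enumerable and the other five are not
arithmetical.
\end{itemize}
We also settle when a winning strategy yields a winning controller
(Theorem~\ref{thm:memory}). According to \cite[Theorem~2(2)]{LLPP26}, this is
always so when \Monitor is both owner and agent. We prove this for co-\Buchi
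conditions and refute it for \Buchi conditions. The undecidability results
of~\cite{LLPP26} do not depend on that statement.

Several techniques are borrowed. Letting \Monitor challenge the moves of \Timer
comes from~\cite{CLP20,Pio22,LLPP26}, and so does relating the size of a
controller to boundedness of a lossy machine. Machines that survive losses by
restarting are used by Mayr~\cite{Mayr03}. Our upper bounds in the arithmetical
cases follow the well-quasi-order method of~\cite{OW04,LW08}, which has been
applied to games in~\cite{BBC06,BS13}. Finkel~\cite{Fin13,Fin16} simulated
analytic games by one-counter and two-tape automata, and obtained
$\Pi^1_2$-hardness for those models. Further credits are given where the ideas
are used.

\para{Outline}
Section~\ref{sec:prelim} defines the problems and states the results.
Section~\ref{sec:rows} describes the encoding of Turing machines used in all
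reductions. Sections~\ref{sec:M}--\ref{sec:TM} prove the arithmetical lower
bounds, and Section~\ref{sec:upper} the matching upper bounds.
Section~\ref{sec:buchi} treats the remaining \Buchi cases.

\section{Timed synthesis problems}\label{sec:prelim}

We use the model of~\cite{LLPP26}. A \emph{timed word} is a sequence
$(a_1,t_1)(a_2,t_2)\cdots$ of letters with rational timestamps
$0=t_0\le t_1\le t_2\le\cdots$. Its \emph{delays} are $\tau_i=t_i-t_{i-1}$. Time
is not required to diverge.

\para{Timed automata}
A timed automaton has finitely many locations, some initial and some accepting,
and finitely many clocks, initially $0$. A transition reads a letter, checks a
conjunction of comparisons between clocks and natural numbers, and resets some
clocks. There are no $\varepsilon$-transitions. A \emph{configuration} consists
of a location and a clock valuation. An infinite word is accepted under
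\begin{itemize}
\item \emph{reachability} acceptance, if some run on a finite prefix ends in an
accepting location;
\item \emph{safety} acceptance, if it has an infinite run;
\item \emph{co-\Buchi} acceptance, if some infinite run is eventually always in
accepting locations;
\item \emph{\Buchi} acceptance, if some run visits accepting locations infinitely
often.
\end{itemize}
The first two are special cases of co-\Buchi acceptance; for reachability, turn
the accepting locations into sinks. A co-\Buchi automaton can guess the moment
from which it stays in accepting locations. So we may assume that no transition
leaves the set of accepting locations, and then it is also a \Buchi automaton for
the same language.

\para{Timed games}
A game is given by finite alphabets for the two players, an \NTA $\A$ over their
product, and a player \Owner. In round $i$, \Timer picks a letter $a_i$ and a
delay $\tau_i\in\Q_{\ge0}$, and then \Monitor picks a letter $b_i$. The owner wins
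if $\A$ accepts $(a_1,b_1,t_1)(a_2,b_2,t_2)\cdots$. Otherwise the other player,
the \emph{opponent}, wins. We refer to \Timer as he and to \Monitor as she.

A \emph{strategy} maps histories to moves. A \emph{controller} for \Monitor is a
deterministic timed automaton, with any number of clocks, which reads the moves of
\Timer and outputs her letters. A controller for \Timer is a deterministic finite
automaton which reads the letters of \Monitor and outputs his letters and delays,
starting with a fixed initial move. In particular it uses finitely many delays.
Given a game, \emph{reactive synthesis} asks whether the player \Agent has a
winning strategy, and \emph{Church synthesis} asks whether \Agent has a winning
controller.

\para{Summary of results}
For $A\subseteq 2^\omega\times2^\omega$, let $G(A)$ be the game in which players
I and II alternately choose bits $x(1),y(1),x(2),y(2),\dots$, and I wins if
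$(x,y)\in A$. Let \AG be the problem: given an index of a lightface $\Sigma^1_1$
set $A$, does I have a winning strategy in $G(A)$? We work in ZFC, and all
reductions are many-one.

\begin{theorem}\label{thm:main}
Each synthesis problem for \NTA is decidable, complete for the indicated class,
or equivalent to \AG, as shown in Table~\ref{tab:main}. The $\Sigma^0_1$ and
$\Pi^0_1$ lower bounds hold for automata that use only the constants $0$ and $1$
and reset the clock at most once in each run.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{Problem} & Reachability & Safety & co-\Buchi & \Buchi\\
\hline
Reactive & $\Agent=\Owner$ & decidable & decidable & $\Sigma^0_1$ & \AG\\
 & $\Agent\ne\Owner$ & decidable & decidable & $\Pi^0_1$ & $\Sigma^1_2$\\
\hline
Church & $\Agent\ne\Owner$ & $\Sigma^0_1$ & decidable & $\Sigma^0_1$ & $\Sigma^0_1$\\
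 & $\Agent=\Owner=\Timer$ & decidable & $\Sigma^0_1$ & $\Sigma^0_1$ & $\Sigma^0_1$\\
 & $\Agent=\Owner=\Monitor$ & decidable & decidable & $\Sigma^0_1$ & $\Pi^1_2$\\
\hline
\end{tabular}
\caption{The classification. The first three rows hold for either owner.}
\label{tab:main}
\end{table}

\begin{theorem}\label{thm:memory}
If the agent has a winning strategy, then the agent has a winning controller in
the following cases:
\begin{enumerate}
\item $\Agent=\Owner=\Monitor$, with reachability, safety or co-\Buchi acceptance;
\item $\Agent=\Owner=\Timer$, with reachability acceptance;
\item $\Agent\neq\Owner$, with safety acceptance.
\end{enumerate}
The implication fails for every other choice of agent, owner and acceptance
condition.
\end{theorem}

Item~2, and the failures for reachability with $\Agent\ne\Owner$ and for \Buchi
with $\Agent=\Owner=\Timer$, are from~\cite{LLPP26}. The entry \AG cannot be
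replaced by a level of the analytical hierarchy, because its level depends on
set theory.

\begin{theorem}\label{thm:AG}
The problem \AG is $\Pi^1_2$-hard and belongs to $\Sigma^1_3$. It belongs to
$\Pi^1_2$ if and only if $0^\#$ exists. If $V=L$, it is $\Sigma^1_3$-complete.
\end{theorem}

\section{Faulty computations}\label{sec:rows}

Let $\M$ be a deterministic Turing machine, started on a blank one-way infinite
tape. A \emph{snapshot} of width $n$ is a word of length $n$, over a finite
alphabet $\Gamma$, describing the first $n$ tape cells. Exactly one cell carries
the head together with a state. Exactly one cell carries a second marker, the
\emph{hand}, and the head is not to the right of the hand. In the initial
snapshot $\init_n$ both are on the first cell. If a snapshot is not halting and
its hand is not on the last cell, then it has a \emph{successor} of the same
width: $\M$ makes one step and the hand moves one cell to the right.

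\para{Rows}
A \emph{tile} consists of an input and an output, both in $\Gamma\cup\{\bot\}$,
and an end-of-row flag. A \emph{row} $u/v$, where $|u|=|v|$, is the word of tiles
with inputs $u$ and outputs $v$ in which exactly the last tile is flagged. Its
\emph{width} is $|u|$, and its $j$th tile is in \emph{column} $j$. For $\rho=u/v$,
let $\inp(\rho)$ and $\out(\rho)$ be $u$ and $v$ with the symbols $\bot$ erased.
We use four kinds of rows:
\begin{center}
\begin{tabular}{lll}
\emph{start} & $\bot^n/\init_n$ & for $n\ge1$;\\
\emph{step} & $c/c'$ & where $c'$ is the successor of the snapshot $c$;\\
\emph{loop} & $c/\init_n$ & where $c$ is a halting snapshot of width $n$;\\
\emph{grow} & $c\bot/\init_{n+1}$ & where $c$ is non-halting of width $n$, with the hand on the last cell.
\end{tabular}
\end{center}
Each kind is a regular language computable from $\M$. An \emph{L-sequence} is a
start row followed by step and loop rows. A \emph{G-sequence} is the start row of
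width $1$ followed by step and grow rows. A finite word of tiles is \emph{legal}
for a type of sequences if it is a prefix of the concatenation of such a
sequence. Legality is a regular property.

Write $\sqsubseteq$ for the subsequence order. A sequence $\rho_0,\rho_1,\dots$
is \emph{lossy} if $\inp(\rho_{k+1})\sqsubseteq\out(\rho_k)$ for all $k$,
\emph{gainy} if $\out(\rho_k)\sqsubseteq\inp(\rho_{k+1})$ for all $k$, and
\emph{exact} if it is both.

\begin{lemma}\label{lem:rows}
\leavevmode
\begin{enumerate}
\item If $\M$ halts, there is an infinite, exact, ultimately periodic L-sequence.
\item If some infinite L-sequence is lossy, or is gainy and of bounded width,
then $\M$ halts.
\item If $\M$ does not halt, there is an infinite exact G-sequence, and every
$\init_n$ is the output of one of its rows.
\item If $\M$ halts after $h$ steps, all rows of a lossy G-sequence have width at
most $h+1$.
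\end{enumerate}
\end{lemma}

\begin{proof}
For (1), repeat the computation of $\M$ on a sufficiently wide tape. For (3), run
$\M$ for $n-1$ steps from $\init_n$, for $n=1,2,\dots$ in turn.

In (2) the widths are monotone and bounded, so the sequence is eventually exact.
Step rows advance the hand, so there are infinitely many loop rows. Between two
consecutive late ones there is a halting computation of $\M$.

For (4), note that the width increases only at grow rows, and only by one. Let
$\rho_k$ be the first row wider than $h+1$. It is a grow row, and $\inp(\rho_k)$
has width $h+1$. Let $\rho_j$ be the last start or grow row before it. The widths
of $\rho_j,\dots,\rho_{k-1}$ do not increase, so they all equal $h+1$, and
nothing is lost between $\rho_j$ and $\rho_k$. Hence $\inp(\rho_k)$ is reached
from $\init_{h+1}$ in $h$ steps. It is therefore halting, which a grow row
forbids.
\end{proof}

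\para{Timing}
In a timed word of tiles, position $i$ is a \emph{parent} of position $j$, and
$j$ is a \emph{child} of $i$, if $t_j=t_i+1$, position $j$ lies in the row
following that of $i$, and the output at $i$ equals the input at $j$ and is not
$\bot$. An \NTA checks this with one reset.

Suppose that timestamps strictly increase. Then the parent relation is injective
and preserves order. So the rows form a lossy sequence if every tile with input
other than $\bot$ has a parent. They form a gainy sequence if every tile with
output other than $\bot$ has a child. The \emph{standard timing} of
$\rho_0,\rho_1,\dots$ puts column $j$ of $\rho_r$ at time $r+1-2^{-j}$.

\para{Stopping rules}
We often describe a game by saying that it \emph{stops} as soon as the untimed
history falls in a given regular language. The owner then wins if the timed
history is accepted by a given \NTA over finite words, the \emph{verdict}. The
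resulting winning condition is recognised by
\begin{itemize}
\item a reachability \NTA, if the owner loses all plays that never stop;
\item a safety \NTA, if the owner wins all plays that never stop;
\item a co-\Buchi \NTA, if the owner wins a play that never stops exactly when
some untimed prefix lies in a further regular language.
\end{itemize}
Indeed, complete the verdict automaton by a rejecting sink and run it in parallel
with deterministic automata for the regular languages. At the stop, move to an
accepting sink if the verdict accepts, and block otherwise. This adds no resets.
All automata in Sections~\ref{sec:M}--\ref{sec:TM} guess one timing property and
check it with at most one reset and the constants $0$ and $1$.

\section{\Monitor is the owner}\label{sec:M}

The first reduction is a variant of the one for sampled
universality~\cite{AKY07}, which is what~\cite{LLPP26} use in this case. We need
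only reachability acceptance.

\begin{proposition}\label{prop:MT}
From $\M$ one can compute a reachability game owned by \Monitor in which \Timer
has a winning strategy, and has a winning controller if and only if $\M$ halts.
\end{proposition}

\begin{proof}
\Timer plays tiles, and \Monitor has a single letter. She wins if some prefix is
not legal for L-sequences, or two rounds have the same timestamp, or for some $i$
there is a first round $j$ with $t_j\ge t_i+1$ and this round is not a child of
$i$. \Timer wins by playing a never-ending start row in the standard timing.

If $\M$ halts, take the sequence from Lemma~\ref{lem:rows}(1), and let $n$ be its
width. A controller wins by playing it with all delays equal to $1/n$.

Conversely, consider the play of a winning controller. From the second round on,
its delays are at least some $\delta>0$. So time diverges and every tile has a
child. Hence every row ends, and it does so less than one time unit after its
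first tile. The rows thus form an infinite gainy L-sequence of width at most
$1+1/\delta$, and $\M$ halts by Lemma~\ref{lem:rows}(2).
\end{proof}

The second reduction uses the familiar fact that a computation with insertions,
read backwards, is a computation with losses.

\begin{proposition}\label{prop:MM}
From $\M$ one can compute a co-\Buchi game owned by \Monitor in which \Monitor
has a winning controller if $\M$ halts, and \Timer has a winning strategy
otherwise.
\end{proposition}

\begin{proof}
The \emph{mirror} of $u/v$ is $v/u$. \Timer plays tiles, and \Monitor plays
\textsf{wait} or \textsf{go}. \Timer must play a start row, and may end it only
after \Monitor has played \textsf{go}. He must then play the mirrors of
$\rho_k,\dots,\rho_0$, for some finite G-sequence $\rho_0,\dots,\rho_k$. These
rules are regular. The game stops when he breaks them or completes the mirror of
$\rho_0$.

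\Monitor wins a stopped play if he has broken the rules, or two rounds have the
same timestamp, or some tile with output other than $\bot$ has no child. She wins
a play that never stops if she has played \textsf{go}.

Suppose that $\M$ halts after $h$ steps. \Monitor waits for $h+1$ rounds and then
plays \textsf{go}. To win, \Timer would have to complete a gainy sequence whose
start row has width $n>h+1$. Then $\rho_0,\dots,\rho_k$ would be lossy, with
$\init_n\sqsubseteq\out(\rho_k)$. This contradicts Lemma~\ref{lem:rows}(4).

Suppose that $\M$ does not halt. \Timer extends the start row until \Monitor
plays \textsf{go}, and then ends it, say at width $n$. He continues with the
mirrors of the exact G-sequence that ends with output $\init_n$. With the
standard timing, he wins.
\end{proof}

\section{\Timer is both the owner and the agent}\label{sec:TT}

\para{Challenges}
Here and in the next section, \Timer plays tiles, and \Monitor either accepts a
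tile or makes one of two \emph{challenges}. The first challenge is \emph{refuted}
if the current delay is positive. The second is refuted if
\begin{itemize}
\item the tile lies in the first row and its timestamp is at most $1$, or
\item the tile lies in a later row and has input $\bot$ or has a parent.
\end{itemize}
An \NTA can verify a refutation. A round is \emph{sound} if both challenges would
be refuted. As long as the tiles are legal and all rounds are sound, the
completed rows form a lossy sequence.

\begin{proposition}\label{prop:TT}
From $\M$ one can compute two games owned by \Timer:
\begin{enumerate}
\item a safety game in which \Timer has a winning strategy, and has a winning
controller if and only if $\M$ halts;
\item a co-\Buchi game in which \Timer has a winning strategy if and only if $\M$
halts.
\end{enumerate}
\end{proposition}

\begin{proof}
Both games stop at the first challenge, or at the first tile that is not legal
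for L-sequences. \Timer wins a stopped play if all tiles are legal and the
challenge is refuted. In the first game he wins all plays that never stop. In the
second he wins those in which the first row ends.

He wins the first game by playing a never-ending start row in the standard
timing. If $\M$ halts, he wins both games with the controller from the proof of
Proposition~\ref{prop:MT}, since all its rounds are sound.

Now take a winning strategy of \Timer in either game, and consider the play in
which \Monitor accepts every tile. All tiles are legal. All rounds are sound,
since otherwise she could have won by a challenge. If the first row ends, then
every row ends, because the tiles of each later row have distinct parents. We
then obtain an infinite lossy L-sequence, so $\M$ halts by
Lemma~\ref{lem:rows}(2).

In the second game the first row must end. In the first game it ends whenever the
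strategy is a controller: the delays are then bounded below by a positive
constant, while the first row lies within $[0,1]$.
\end{proof}

\section{\Timer is the owner but not the agent}\label{sec:TM}

This is the case in which~\cite{LLPP26} use $\varepsilon$-transitions.

\begin{proposition}\label{prop:TM}
From $\M$ one can compute a reachability game owned by \Timer in which \Monitor
has a winning strategy, and has a winning controller if and only if $\M$ halts.
\end{proposition}

\para{The idea of reduction}
In~\cite{LLPP26}, a fractional part has to be remembered across arbitrarily many
time units. We make \Timer rewrite the whole snapshot in every row, so that the
automaton never looks further back than one time unit. \Timer can then drop tiles
unnoticed, but by Lemma~\ref{lem:rows}(4) this does not help him to build wide
rows. To make wide rows costly for \Monitor, we let him attach an arbitrary bit
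to every tile and later ask her to recall one of these bits.

\para{The timed game}
\Timer plays either a tile together with a bit, or a \emph{question}. \Monitor
accepts or challenges a tile as in Section~\ref{sec:TT}. After a question, her
letter is read as a bit: acceptance means $0$ and a challenge means $1$. The game
stops at the first tile that is not legal for G-sequences, the first challenge of
a tile, or the first question. \Timer wins a stopped play if all tiles are legal
and either
\begin{itemize}
\item it ends with a refuted challenge, or
\item it ends with a question at time $t$, and the last completed row has a tile
at time $t-1$ whose bit differs from the answer.
\end{itemize}
He loses all plays that never stop. To check the second item, the verdict guesses
the tile, resets the clock, counts the row ends, and tests that the clock equals
$1$ at the question.

\begin{proof}[Proof of Proposition~\ref{prop:TM}]
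\Monitor wins as follows. She accepts tiles while the rounds are sound. In the
first unsound round she makes a challenge that is not refuted. To a question at
time $t$ she answers with the bit of the tile at time $t-1$ in the last completed
row, if there is one. There is at most one such tile, because all earlier rounds
were sound.

Suppose that $\M$ halts after $h$ steps. Until the game stops, the completed rows
have width at most $h+1$, by Lemma~\ref{lem:rows}(4). The current row has at most
one tile with input $\bot$, and its other tiles have distinct parents, so it has
at most $h+2$ tiles. \Monitor needs to remember only the tiles and bits of these
two rows, with one clock per tile, and one more clock for the current delay. Her
strategy is therefore a controller.

Suppose that $\M$ does not halt, and that a controller with $s$ locations and $k$
clocks is winning. Choose $n$ with $2^n>s(n+1)^k$. Let \Timer play the exact
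G-sequence up to a row $\rho_r$ of width $n$, in the standard timing. He attaches
the bit $0$ to all earlier tiles, and an arbitrary vector in $\{0,1\}^n$ to
$\rho_r$. All rounds are sound, so the controller never challenges.

Consider the controller at the end of $\rho_r$. Each clock was either last reset
in one of the $n$ rounds of $\rho_r$, or has a value that does not depend on the
vector. So at most $s(n+1)^k$ configurations arise, and two different vectors
lead to the same one. Let them differ in column $j$. A question at time
$r+2-2^{-j}$ receives the same answer in both plays, and \Timer wins one of them.
This is a contradiction.
\end{proof}

\section{Upper bounds and finite memory}\label{sec:upper}

\begin{proposition}\label{prop:re}
For \Buchi \NTA, Church synthesis is in $\Sigma^0_1$ unless
$\Agent=\Owner=\Monitor$.
\end{proposition}

\begin{proof}
It suffices to decide whether a given controller wins. A controller of \Timer
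uses finitely many rational delays. On words with these delays $\A$ acts as a
finite \Buchi automaton, so we have to test inclusion or disjointness of two
$\omega$-regular languages. A controller of \Monitor wins against the owner \Timer
if and only if its product with $\A$ has an empty language. This is decidable on
the region graph~\cite{AD94}.
\end{proof}

\para{Positions}
Now let $\A$ be a co-\Buchi \NTA in which no transition leaves the accepting
locations. Let $F$ be the set of accepting configurations, $S_0$ the set of
initial ones, and $K$ the largest constant. We replace clock values above $K$ by
$\infty$. As in the breakpoint construction~\cite{MH84}, a \emph{position} is a
pair $p=(S,O)$ of finite sets of configurations with $O\subseteq S\cap F$. The
initial position is $p_0=(S_0,S_0\cap F)$. We write $p+\tau$ for $p$ after a delay
$\tau$, and $\nxt(p,a,b,\tau)$ for the pair of sets of all successors under the
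round $(a,b,\tau)$.

For a set $Y$ of positions, $\CPre(Y)$ is the set of positions from which the
owner can force the next position into $Y$. Its quantifier pattern is
$\exists(a,\tau)\,\forall b$ if the owner is \Timer, and
$\forall(a,\tau)\,\exists b$ otherwise. From a position outside $\CPre(Y)$, the
opponent can force the next position out of $Y$.

A \emph{distortion} is an increasing bijection $h\colon\Q\to\Q$ with $h(0)=0$ and
$h(v+1)=h(v)+1$. It acts on clock values, fixing $\infty$. Put $p\preceq p'$ if
$h(p)\subseteq p'$ componentwise for some distortion $h$, and $p\approx p'$ if
equality can be achieved.

Following~\cite{OW04}, we encode a position by a word. The first letter lists the
elements of $S$ and of $O$ with value in $\{0,\dots,K,\infty\}$. It is followed by
one letter for each nonzero fractional part, in increasing order, listing the
locations and integer parts of the corresponding elements. Two positions have the
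same word if and only if they are $\approx$-equivalent. By Higman's lemma,
$\preceq$ is a well-quasi-order. So every upward-closed set has a finite basis,
from which one computes an automaton for its language of words. Moreover,
increasing chains of upward-closed sets stabilise.

\begin{lemma}\label{lem:cpre}
The operator $\CPre$ preserves upward closure. It also preserves regularity,
effectively. For each $p$, the positions $p+\tau$ fall into finitely many
$\approx$-classes.
\end{lemma}

\begin{proof}
Given a distortion $h$ and a delay $\tau$, put $\tau'=-h(-\tau)$ and
$h'(v)=h(v-\tau)+\tau'$. Then $h'$ is a distortion and $h'(v+\tau)=h(v)+\tau'$.
Hence
\[
h'(\nxt(p,a,b,\tau))=\nxt(h(p),a,b,\tau').
\]
The map $\tau\mapsto\tau'$ is a bijection of $\Q_{\ge0}$, and $\nxt$ is monotone
for inclusion. The first claim follows.

The class of $p+\tau$ is determined by the word of $p$, the number
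$\min(\lfloor\tau\rfloor,K+1)$, and the place of $1-\mathrm{frac}(\tau)$ among the
fractional parts of $p$ and the point $1$. This gives the last claim.

Record these data by a mark that cuts the word into $u$ and $v$. For fixed $a,b$
and fixed contents of the mark, the word of the next position is
$\beta\,g_1(v)\,g_0(u)$. Here $g_0$ and $g_1$ relabel or erase letters, and the
letter $\beta$ depends only on which letters occur in $u$ and in $v$. So the
marked words whose next position lies in a given regular set form a finite union
of products of regular languages. Quantifying over letters and marks preserves
regularity.
\end{proof}

\begin{lemma}\label{lem:impl}
Suppose that a strategy of \Monitor stores one of finitely many modes and a
position $p$ of bounded size. Suppose that in each round it selects her letter,
the new mode, and the successor configurations that form the new position, using
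only the mode, the letter of \Timer, and the words of $p$ and $p+\tau$. Then the
strategy can be implemented by a controller.
\end{lemma}

\begin{proof}
Keep each finite value of $p$ in a clock. The location records the mode, the word
of $p$, and which clock holds which value. After a delay, guards compare these
clocks with $0,\dots,K$. The outcome and the word of $p$ determine the word of
$p+\tau$, since a delay does not change the cyclic order of fractional parts.
Every new value is an old value plus the delay, or $0$, or $\infty$, so one spare
clock suffices.
\end{proof}

\begin{proposition}\label{prop:cobuchi}
Co-\Buchi \NTA games are determined, and the set of those won by the owner is in
$\Sigma^0_1$. If \Monitor is the owner and wins, she has a winning controller.
\end{proposition}

\begin{proof}
The \emph{refresh} of $(S,O)$ is $(S,S\cap F)$. Let $Y^{\mathrm r}$ be the set of
positions whose refresh is in $Y$; it is upward closed if $Y$ is. Let $N$ be the
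upward-closed set of positions with $O\neq\emptyset$. A \emph{certificate} is a
sequence of upward-closed sets $\emptyset=Y_0,Y_1,\dots,Y_m$ with $p_0\in Y_m$ and
\begin{equation}\label{eq:cert}
Y_n\subseteq \CPre(Y_{n-1}^{\mathrm r})\cup\bigl(N\cap\CPre(Y_n)\bigr)
\qquad(1\le n\le m).
\end{equation}
By Lemma~\ref{lem:cpre}, certificates given by finite bases can be checked. It
remains to show that the owner wins if there is a certificate, with a controller
if she is \Monitor, and that the opponent wins otherwise.

\emph{Suppose that there is a certificate.} The owner keeps a mode $n$ and a
position $p\in Y_n$ made of configurations reachable on the current history,
starting with $m$ and $p_0$. If $p\in\CPre(Y_{n-1}^{\mathrm r})$, the owner forces
the next position into $Y_{n-1}^{\mathrm r}$, refreshes it, and decrements $n$.
Otherwise $p\in N$, and the owner forces the next position into $Y_n$. The owner
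then shrinks the position to an inclusion-minimal one in the current set $Y_n$.

The mode is eventually constant. From then on $O$ is always nonempty and consists
of successors of the previous $O$. K\H{o}nig's lemma gives an infinite run that
stays in $F$, so the owner wins. The stored positions have bounded size, because
each $Y_n$ has a finite basis. All choices can be made in terms of words, so
Lemma~\ref{lem:impl} applies when the owner is \Monitor.

\emph{Suppose that there is no certificate.} Put $Y_0=\emptyset$, and let $Y_n$ be
the greatest set satisfying~\eqref{eq:cert}. The upward closure of a solution is
again a solution, so $Y_n$ is upward closed. The sequence increases, by
monotonicity, so $Y_m=Y_{m+1}$ for some $m$. By assumption $p_0\notin Y_m$.

The opponent keeps a position $(S,O)\notin Y_m$ in which $S$ is the set of all
reachable configurations. Rank the positions outside $Y_{m+1}$ by the ordinal
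stage at which they leave the approximations of this greatest fixed point. If
$O\ne\emptyset$, the opponent forces a position of smaller rank. If
$O=\emptyset$, the opponent uses $(S,O)\notin\CPre(Y_m^{\mathrm r})$ to force a
position whose refresh is outside $Y_m$, and refreshes it. Thus $O$ becomes empty
and is refreshed infinitely often. An accepting run would enter $O$ at some
refresh and keep it nonempty forever. So there is no accepting run.
\end{proof}

\begin{proposition}\label{prop:dec}
The winner of a reachability or safety \NTA game is computable. If the owner of a
reachability game wins, or the opponent in a safety game wins, then that player
has a winning controller.
\end{proposition}

\begin{proof}
For reachability, let $X_0$ be the set of positions with $S\cap F\ne\emptyset$,
and let $X_{n+1}=X_n\cup\CPre(X_n)$. These sets are upward closed and computable,
so they stabilise at some $X_m$ that we can find. If $p_0\in X_m$, the owner wins
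within $m$ rounds. Otherwise the opponent stays outside $X_m$ forever.

For safety, let $Z_0$ be the set of positions with $S\neq\emptyset$, and let
$Z_{n+1}=\CPre(Z_n)$. This is a decreasing sequence of computable sets. Up to
$\approx$, each position offers finitely many moves, so
$\CPre(\bigcap_nZ_n)=\bigcap_nZ_n$. If $p_0$ lies in this intersection, the owner
stays in it and wins by K\H{o}nig's lemma. Otherwise $p_0\notin Z_m$ for some $m$,
and the opponent empties $S$ within $m$ rounds. So a win for the opponent is
semidecidable. By Proposition~\ref{prop:cobuchi}, so is a win for the owner.

Finally, consider a player who wins within $m$ rounds in one of these ways. For
\Timer, the first $m$ rounds of his strategy form a finite tree, which is a
controller. For \Monitor, the positions in the first $m$ rounds have bounded size,
and Lemma~\ref{lem:impl} applies with the number of remaining rounds as the mode.
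\end{proof}

Halting is $\Sigma^0_1$-complete. So Propositions~\ref{prop:MT}--\ref{prop:re},
\ref{prop:cobuchi} and~\ref{prop:dec} establish every entry of
Table~\ref{tab:main} other than \AG, $\Sigma^1_2$ and $\Pi^1_2$. They also give
items 1--3 of Theorem~\ref{thm:memory}. Taking a non-halting $\M$ in
Propositions~\ref{prop:MT}, \ref{prop:TT}(1) and~\ref{prop:TM} gives all the
failures in that theorem, except for \Buchi acceptance with
$\Agent=\Owner=\Monitor$.

\section{\Buchi conditions}\label{sec:buchi}

The remaining cases follow from one simulation. We write $\le_T$ for Turing
reducibility.

\begin{proposition}\label{prop:sim}
From an index of a $\Sigma^1_1$ set $A\subseteq2^\omega\times2^\omega$ and a
choice of \Owner, one can compute a \Buchi \NTA game with the following
properties.
\begin{enumerate}
\item The owner has a winning strategy if and only if player I has one in $G(A)$.
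\item If $A=2^\omega\times2^\omega$ and the owner is \Monitor, she has a winning
controller.
\item If there is $y$ with $(x,y)\notin A$ for all $x$, the opponent has a winning
strategy.
\item If the owner has a computable winning strategy, then $(x,0^\omega)\in A$ for
some $x\le_T\emptyset'$.
\end{enumerate}
\end{proposition}

\para{The idea of reduction}
The opponent writes a G-sequence, and in every row both players write a tentative
play of $G(A)$, one move each per column. The opponent can insert tiles. However,
infinitely many insertions before a fixed column produce a descending sequence,
which a \Buchi automaton detects as in~\cite{ADOQW08,LW08}. So every initial
segment of the rows is eventually copied faithfully. The machine repeatedly
displays the edges of a tree representing $A$, and the automaton follows a branch.
We first do this without time, and then implement it for each owner.

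\para{Linked words}
A \emph{linked word} is an infinite word $w$ together with a strictly increasing
function $f$ on its positions such that $f(i)>i$. A \emph{pebble automaton} is a
nondeterministic \Buchi automaton with one pebble. After reading a position, it
may remove the pebble or move it to that position. If the pebble is still on $i$
when $f(i)$ is read, the automaton is told so and the pebble is removed.

In our linked words, a letter consists of a tile, two \emph{new} bits $x,y$, and
two \emph{old} bits $x^-,y^-$. The owner chooses $x$, and the opponent chooses the
rest.

\para{The machine}
Take a computable tree $T$ of triples $s=(u,v,z)$, where $u$ and $v$ are binary
words and $z$ is a word over $\omega$, all of the same length $|s|$, such that
$(x,y)\in A$ if and only if $T$ has an infinite branch with first components $x$
and $y$. Fix a computable injective numbering of the nodes with $\#s>|s|$, and
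with $\#s<\#s'$ whenever $s'$ is a child of $s$.

Let $\M$ be a machine that never halts and \emph{displays} every edge $(s,s')$ of
$T$ at some step. To display it, where $s=(u,v,z)$, the machine enters a special
state while cell $\#s$ carries a source mark, cell $\#s'$ carries a target mark,
and the first $|s|$ cells carry the pairs $(u(i),v(i))$. No other cell carries such
marks or pairs at that moment, and the special state is used for nothing else.

\para{The pebble automaton}
A position is \emph{$x$-stable} if $x=x^-$ holds there and at all earlier
positions of its row. It is \emph{stable} if the same also holds for $y=y^-$. A
\emph{jump} leads from a position $j$ to a later position $j'$ of the same row,
provided that
\begin{itemize}
\item the output of the row is in the special state,
\item it has a source mark at $j$ and a target mark at $j'$, and
\item every pair displayed at or before $j$ equals the new bits $(x,y)$ at its
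position.
\end{itemize}
A \emph{thread} is a sequence of positions $i_0,i_1,\dots$ in consecutive rows.
The automaton $\B$ accepts if at least one of the following holds.
\begin{description}
\item[(E1)] The tiles do not form an infinite G-sequence with infinitely many grow
rows.
\item[(E2)] For some $i$, the position $f(i)$ is not in the row following that of
$i$, or its input differs from the output at $i$, or its old bits differ from the
new bits at $i$.
\item[(E3)] Some thread has $i_{k+1}\le f(i_k)$ for all $k$, with strict
inequality infinitely often.
\item[(E4)] Some thread of $x$-stable positions has $i_{k+1}=f(i_k)$ for all $k$,
and $y\ne y^-$ at infinitely many of its positions.
\item[(E5)] Some thread has the following property. For all $k$, the position
$f(i_k)$ is stable, and $i_{k+1}$ either equals it or is reached from it by a
jump; and there are infinitely many jumps.
\end{description}
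Condition (E1) is $\omega$-regular. The others are checked by putting the pebble
on $i$, or on $i_0,i_1,\dots$ in turn.

\begin{lemma}\label{lem:complete}
Let $\sigma$ be a winning strategy of I in $G(A)$. Suppose that at every position
the bit $x$ is the answer of $\sigma$ to the bits $y$ at the earlier positions of
the same row. Then $\B$ accepts.
\end{lemma}

\begin{proof}
Assume that (E1)--(E3) fail. Then $f$ embeds each row in the next one, preserving
order. The last tile of a grow row is not in the image of $f$, so the widths tend
to infinity. The function $f$ maps column $n$ to a column $\ge n$. If it mapped
column $n$ to a larger column infinitely often, the positions in column $n$ would
witness (E3). So for every $N$, in all sufficiently late rows, $f$ preserves each
of the first $N$ columns.

Suppose that the bits $y$ fail to converge in some column, and let $n$ be the
least such column. Then the bits $x$ converge in columns $1,\dots,n$, and (E4)
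holds along column $n$.

Otherwise all bits converge, and the limit $(x,y)$ is a play of $G(A)$ consistent
with $\sigma$. Let $s_0,s_1,\dots$ be a branch of $T$ witnessing $(x,y)\in A$.
Suppose that $\M$ displays $(s_k,s_{k+1})$ after $d$ steps, and put $N=d+2$.
Consider any sufficiently late grow row. We claim that for $e\le d$, the output
$e$ rows later agrees in its first $N$ columns with the true snapshot after $e$
steps. This holds for $e=0$. If it holds for some $e<d$, the next input has the
same first $N$ columns. So its unique head and its unique hand are the true ones,
and the hand is not on the last cell. The next row is therefore a step row, and it
performs the true step.

Consequently, arbitrarily late rows allow a jump from column $\#s_k$ to column
$\#s_{k+1}$. A thread witnessing (E5) starts in column $\#s_0$ after it has become
permanently stable. In column $\#s_k$ it waits until column $\#s_{k+1}$ is
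permanently stable, and then takes such a jump.
\end{proof}

Call a linked word \emph{honest} if its tiles form the infinite exact G-sequence,
$f$ maps each position to the same column of the next row, and the old bits copy
the new bits of the previous row (they are $0$ in a new column). The new bits are
arbitrary.

\begin{lemma}\label{lem:sound}
If $\B$ accepts an honest word, then either all new bits converge columnwise to a
pair $(x,y)\in A$, or for some $n$ the bits $x$ converge in columns $1,\dots,n$
while the bits $y$ do not converge in column $n$.
\end{lemma}

\begin{proof}
Conditions (E1) and (E2) fail. So does (E3), because columns cannot decrease
forever. Condition (E4) gives the second alternative.

Suppose that (E5) holds. All displays are genuine, so the jumps follow a path
$s_0,s_1,\dots$ down $T$. At the jump from $s_k=(u,v,z)$, the first $|s_k|$
columns carry the new bits $u$ and $v$. In all later rows the thread passes a
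stable position in a column $\ge\#s_k$, so these bits never change again. This
gives the first alternative.
\end{proof}

\para{The timed games}
The next lemma removes the difference between the two owners.

\begin{lemma}\label{lem:timed}
For either owner one can compute a \Buchi \NTA game, in which the players produce
the letters of a linked word one by one, such that the following hold.
\begin{enumerate}
\item The owner can choose the bits $x$ freely, and ensure that every play is
either won by the owner or yields a linked word rejected by $\B$.
\item The opponent can choose the bits $y$ freely, and ensure that every play is
either won by the opponent or yields an honest word accepted by $\B$. Apart from
the choice of these bits, the opponent's moves are computable.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The owner is \Monitor.} Every round produces one letter: \Monitor plays $x$,
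and \Timer plays the rest. She wins if two rounds have the same timestamp, or if
some $t_i+1$ is not a timestamp. Otherwise the equation $t_{f(i)}=t_i+1$ defines a
linked word, and she wins if $\B$ accepts it. An \NTA simulates $\B$ by resetting
the clock when the pebble is placed. Item~1 is immediate. For item~2, \Timer plays
an honest word in the standard timing.

\emph{The owner is \Timer.} Rounds are of two kinds, \emph{writing rounds} and
\emph{calls}. Round~1 is a writing round and round~2 is a call. The $k$th call is
followed by the $k$th \emph{block} of writing rounds. The block lasts until
\Monitor marks one of its rounds as the last, and then comes the next call. The
$i$th writing round produces the $i$th letter: \Timer plays $x$, and \Monitor plays
the rest. Let $\theta_i$ be its timestamp. Calls produce no letters.

\Monitor may stop the game in any round by claiming that its delay is zero. In a
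call, she may also stop it by claiming that no writing round took place exactly
one time unit earlier. \Timer wins if her claim is false, which an \NTA can
verify.

If she never stops the game, \Timer wins if there are finitely many calls, or if
the following simulation accepts. It runs $\B$ on the writing rounds and resets
the clock when the pebble is placed. At each call at which the pebble is down, it
inspects the clock. If the clock exceeds $1$, it blocks. If the clock equals $1$,
then in the last round of the coming block it tells $\B$ that the image of the
pebble has been reached, unless the pebble has been moved or removed meanwhile.

Suppose that timestamps strictly increase, and that for a linked word $(w,f)$ and
all $k$, the $k$th call is at time $\theta_{j_k}+1$ and the $k$th block ends at
position $f(j_k)$. We claim that every accepting run of the simulation is an
accepting run of $\B$ on $(w,f)$, and that the converse holds if $j_k=k$ for all
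$k$. If the pebble is placed on $i$ during block $k$, then $i>j_k$, so $f(i)$ lies
beyond that block. At a later call $k'$, the clock is below, equal to, or above
$1$ according as $j_{k'}<i$, $j_{k'}=i$, or $j_{k'}>i$. In the first case $f(i)$
lies beyond block $k'$, and in the second it ends that block. So $\B$ is correctly
informed unless the simulation blocks. If $j_k=k$ for all $k$, it never blocks,
because the pebble leaves $i$ before call $i+1$. This proves the claim.

For item~1, \Timer uses positive delays and makes the $k$th call at time
$\theta_k+1$. He plays all rounds of block $k$ before time $\theta_{k+1}+1$. This
is possible, since position $k+1$ is written no later than the first round of
block $k$. Any claim of \Monitor is then false. If there are infinitely many calls,
let $f(k)$ be the last position of block $k$. This defines a linked word, and the
claim applies with $j_k=k$.

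For item~2, \Monitor stops the game whenever she has a true claim. Otherwise the
calls occur at times $\theta_{j_k}+1$ with $1=j_1<j_2<\cdots$. She writes an honest
word $(w,f)$ and ends block $k$ at position $f(j_k)$. This position is still ahead,
because $f(j_k)>f(j_{k-1})$ and $f(j_1)>1$. There are infinitely many calls, and
the claim applies.
\end{proof}

\para{Correctness}
It remains to turn tentative moves into irrevocable ones. We use the
locking-sequence argument from inductive inference~\cite{BB75}.

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Take the game of Lemma~\ref{lem:timed}. If I wins $G(A)$, the owner wins by
Lemmas~\ref{lem:complete} and~\ref{lem:timed}(1). In the situation of item~2,
\Monitor can always play $x=0$, and this is a controller.

For item~3, the opponent plays as in Lemma~\ref{lem:timed}(2) and always writes
$y(n)$ in column $n$. This wins by Lemma~\ref{lem:sound}. For item~4, let the
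opponent do the same with $y=0^\omega$. The resulting play is computable, and by
Lemma~\ref{lem:sound} its bits converge to some $(x,0^\omega)\in A$. The limit $x$
of a computable sequence satisfies $x\le_T\emptyset'$.

For the remaining implication in item~1, fix a winning strategy of the owner, and
let the opponent play as in Lemma~\ref{lem:timed}(2). Every choice of the bits $y$
then yields an honest word accepted by $\B$. A \emph{history} is a choice of these
bits in finitely many initial rows; it determines the bits $x$ in those rows. For
$v\in\{0,1\}^{n-1}$, a \emph{$v$-extension} of a history adds one or more rows
whose bits $y$ agree with $v$ in all columns where both are defined. A history is
\emph{$v$-locked} if its last row has width at least $n$, and no $v$-extension
changes the bit $x$ in column $n$.

Every history has a $v$-locked $v$-extension. Otherwise, repeated extensions would
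give an honest word in which the bits $y$ converge in columns $1,\dots,n-1$, while
the bits $x$ do not converge in column $n$. Such a word satisfies neither
alternative of Lemma~\ref{lem:sound}.

Player I now maintains a history. When II has played $v\in\{0,1\}^{n-1}$, player I
passes to a $v$-locked $v$-extension and plays its last bit $x$ in column $n$. All
later extensions are $v$-extensions too. So in the union of these histories, the
bits converge to the resulting play $(x,y)$ of $G(A)$. By Lemma~\ref{lem:sound},
$(x,y)\in A$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and~\ref{thm:memory}]
Moves come from a countable set, and the set of accepted plays is $\Sigma^1_1$
uniformly in $\A$. So existence of a winning strategy for the opponent is
$\Sigma^1_2$, and existence of a winning controller for the owner is $\Pi^1_2$.
Existence of a winning strategy for the owner reduces to \AG: write moves in unary,
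let a player who never finishes a move lose, and add a dummy first move if needed.

Conversely, \AG reduces to the latter problem by Proposition~\ref{prop:sim}(1). A
$\Pi^1_2$ sentence has the form $\forall y\,(y\in A_0)$ with $A_0\in\Sigma^1_1$.
Apply Proposition~\ref{prop:sim} to $A=2^\omega\times A_0$. If the sentence is
true, the owner wins, and does so with a controller if she is \Monitor. If it is
false, the opponent wins. This gives the $\Pi^1_2$ and $\Sigma^1_2$ lower bounds.

Finally, let $A$ be the arithmetical set $\{(x,y): x\not\le_T\emptyset'\}$, and let
\Monitor be the owner. She wins by Proposition~\ref{prop:sim}(1). By
Proposition~\ref{prop:sim}(4) she has no computable winning strategy, and hence no
winning controller.
\end{proof}

The last example contradicts \cite[Theorem~2(2)]{LLPP26}. The argument given there
keeps every finite prefix of the play winnable. This does not force a run to visit
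accepting locations infinitely often.

\para{The degree of \AG}
Theorem~\ref{thm:AG} is a statement of descriptive set theory, and parts of it may
be folklore. We include a proof. A set $C\subseteq2^\omega$ is \emph{cofinal} if
every real is computable from a member of $C$. A \emph{cone} is a set
$\{c:z\le_Tc\}$. We use the following results.
\begin{enumerate}
\item[(a)] If $0^\#$ exists, all lightface $\Sigma^1_1$ games are
determined~\cite{Mar70}.
\item[(b)] If $0^\#$ does not exist, there is a Turing-invariant $\Sigma^1_1$ set
such that neither it nor its complement contains a cone~\cite{Har78,Sami99}.
\item[(c)] A Turing-invariant cofinal Borel set contains a cone~\cite{Mar68,Mar75}.
\item[(d)] Every $\Sigma^1_2$ set is the injective projection of a $\Pi^1_1$ set,
uniformly in indices (Kond\^o--Addison; see~\cite{Mos09}).
\item[(e)] If $V=L$, the reals have a well-order $\le_L$ of type $\omega_1$ such
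that $\Sigma^1_2$ is uniformly closed under the quantifier $\forall u\le_Lv$
(G\"odel--Addison; see~\cite{Mos09}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
The $\Sigma^1_3$ bound follows by counting quantifiers, and the sets
$2^\omega\times A_0$ give $\Pi^1_2$-hardness. If $0^\#$ exists, then by (a) player
I wins if and only if II has no winning strategy, which is a $\Pi^1_2$ statement.

For a $\Pi^1_1$ set $C$, consider the $\Sigma^1_1$ set
$A=\{(x,y): y\notin C\text{ or }x\not\le_Ty\}$. If $C$ is not cofinal, I wins by
playing a real that no member of $C$ computes. If $C$ is cofinal, II defeats any
strategy by playing a member of $C$ that computes it. So non-cofinality of
$\Pi^1_1$ sets reduces to \AG.

Assume $V=L$. Write a $\Sigma^1_3$ sentence as $\exists u\,\neg\psi(u)$ with
$\psi\in\Sigma^1_2$. By (e), the set $\{v:\forall u\le_Lv\ \psi(u)\}$ is
$\Sigma^1_2$. It is countable if the sentence is true, and is all of $2^\omega$
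otherwise. By (d), it is the injective projection of a $\Pi^1_1$ set $C$ of pairs,
which we code as single reals. In the first case $C$ is countable, hence not
cofinal. In the second case it is cofinal. So \AG is $\Sigma^1_3$-hard.

Assume that $0^\#$ does not exist. By (b), there is a Turing-invariant cofinal
$\Pi^1_1$ set $C$ that contains no cone. Choose trees $U_c$, uniformly computable
from $c$, such that $c\in C$ if and only if $U_c$ is well-founded. Write a
$\Sigma^1_2$ sentence $\chi$ as ``$V_z$ is well-founded for some $z$'', where the
tree $V_z$ is uniformly computable from $z$. The set
\[
C_\chi=\{c\in C:\text{for no }z\le_Tc\text{ is there a strictly monotone map }V_z\to U_c\}
\]
is $\Pi^1_1$, uniformly in $\chi$. If $\chi$ is false, then $C_\chi=C$, which is
cofinal.

Suppose that $\chi$ is true, and let $V_z$ be well-founded of rank $\alpha$. A
strictly monotone map between well-founded trees exists whenever the first rank is
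at most the second. So every $c\in C_\chi$ that computes $z$ lies in the Borel set
$D=\{c: U_c\text{ is well-founded of rank}<\alpha\}$. If $C_\chi$ were cofinal, so
would be $D$. The closure of $D$ under Turing equivalence is Borel and is contained
in $C$. By (c) it would contain a cone, which is impossible. So $C_\chi$ is not
cofinal. Thus \AG is $\Sigma^1_2$-hard, and is not in $\Pi^1_2$.
\end{proof}

\section{Conclusion}

All eight one-clock synthesis problems are undecidable without
$\varepsilon$-transitions, and Table~\ref{tab:main} gives their exact degrees.
For reachability and safety conditions, a problem is decidable exactly in those
cases where winning strategies can be replaced by controllers or where no
controller is asked for. Co-\Buchi acceptance makes every problem undecidable, but
only at the first level of the arithmetical hierarchy. \Buchi acceptance lifts five
of them into the analytical hierarchy.

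We have not analysed the running time in the decidable cases, nor the analogous
problems for register automata. We also do not know whether \AG is
$\Sigma^1_3$-complete in every model without $0^\#$. By Theorem~\ref{thm:main},
this last question concerns analytic games alone.

\end{document}
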